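\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The melonic limit and the $1/N$ expansion of real irreducible tensor models of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a random tensor in any irreducible traceless representation of $O(N)$ of rank $r\geq3$, with the complete graph as its interaction, has a $1/N$ expansion dominated by melonic graphs. This was known in ranks three and five. The result holds for every interaction given by a simple $r$-regular graph on fewer than $2r$ vertices, and the bound $2r$ cannot be improved. We also show that each order of the expansion is a convergent series in the coupling constant, on a disc which does not depend on the order. Our sum over gluings is an $r$-strand analogue of the nonorientable genus expansion for real matrices. The spoke diagrams of the matrix case, which are indexed by the rotations and reflections of a cycle, become diagrams indexed by the automorphisms of the interaction graph.
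\end{abstract}

\section{Introduction}

The cumulants of traces of Gaussian matrices are sums over connected surfaces, in which each surface contributes a power of the dimension $N$ given by its Euler characteristic. When the entries are real, two edges may be glued in either direction, and nonorientable surfaces enter the sum. Redelmeier \cite{Red} developed the real expansion in a form which treats the two directions alike. She used it to show that the asymptotic covariance of the traces of two alternating products of $p$ centred terms is a sum of $2p$ spoke diagrams, one for each rotation and each reflection of a cycle.

A tensor of rank $r$ carries $r$ strands in place of two. If each index has its own symmetry group, strands are never exchanged, and there are $1/N$ expansions whose leading graphs are melonic \cite{Gurau,BGRR,CT}. If a single group $O(N)$ acts on all the indices, an edge may be glued with any of $r!$ twists, and individual gluings can have arbitrarily high order in $N$. Klebanov and Tarnopolsky \cite{KT} conjectured that symmetric traceless tensors of rank three, with the interaction $K_4$, nevertheless have a melonic limit. Benedetti, Carrozza, Gurau and Kolanowski \cite{BCGK} proved this, together with the antisymmetric case, and Carrozza \cite{Car} treated mixed symmetry. Carrozza and Harribey \cite{CH} then settled rank five with the interaction $K_6$, and put forward the melonic limit as a feature of irreducible tensors of arbitrary rank. These proofs rest on case analyses specific to the rank, and to our knowledge no other rank has been treated.

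We prove the statement in every rank. Let $T$ be a standard Gaussian vector in an irreducible space of traceless tensors of rank $r\geq3$, of dimension $D$. Let $B$ be a simple $r$-regular graph on $q<2r$ vertices, for instance $K_{r+1}$. Let $X$ be $N^{-r(q-2)/4}$ times the contraction of $q$ copies of $T$ along $B$, and let $k_n(X)$ be its $n$th cumulant. We show that
\[
\frac1{N^r}\sum_{n\geq1}k_n(X)\frac{g^n}{n!}=\sum_{\omega=0,\frac12,1,\ldots}N^{-\omega}\Phi_\omega(g)
\]
as a formal series in $g$. Each connected Feynman graph which is not melonic contributes $O(N^{r-\eta})$ to a cumulant, where $\eta=(2r-q)/4$. The limiting two-point function satisfies
\[
G=1+qag^2G^q,
\]
where $a$ is an explicit sum over the automorphisms of $B$ (Theorem~\ref{main}). We show further that all the $\Phi_\omega$ converge on a common disc (Theorem~\ref{summable}). We do not know of an earlier proof of this for irreducible tensors, even in rank three; for coloured models, graphs of fixed degree were enumerated by Gurau and Schaeffer \cite{GS}. Our results also hold for the group $O(N)^r$. There they cover every proper $r$-edge-colouring of $K_{r+1}$, whereas the leading graphs were determined in \cite{FRV} for prime $r$ (see also \cite{GJJT}). As in the works cited, all statements concern perturbation theory in $g$.

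As in \cite{Red}, we write cumulants as sums over connected gluings with all twists allowed, and spoke diagrams appear at the top order. An Euler formula helps to control the higher orders, but the Euler bound fails for graphs with a separating vertex. For these graphs tracelessness causes cancellations, much as centring does for matrices. We capture the cancellations by combining Schur's lemma, used for two-point subgraphs in \cite{BCGK}, with norm estimates along an ordering of the vertices. Estimates of this general kind appear in \cite{MS,MNRS,Abd}. The counting argument for the higher orders adapts the idea of local constructibility \cite{DJ,BZ}.

In Section~\ref{notation} we fix notation, and in Section~\ref{models} we define the models. Section~\ref{combinatorics} contains the formulas which are exact in $N$. In Section~\ref{asymptotics} we bound the amplitude of a graph and compute the spoke diagrams. In Section~\ref{melonic} we prove the melonic limit and show that its hypothesis and error term are sharp. Section~\ref{higher} treats the higher orders.

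\section{Notation and definitions}\label{notation}

\subsection{Combinatorics}

We write $[n]=\{1,\ldots,n\}$. A \emph{pairing} is a partition into blocks of size two. The number of blocks of a partition $\rho$ is $\#(\rho)$, and $\vee$ and $\wedge$ denote join and meet. For pairings $\alpha,\beta$ of a set of size $2k$, we let
\[
d(\alpha,\beta)=k-\#(\alpha\vee\beta).
\]
This is a metric. Indeed, apply the inequality $\#(\rho)+\#(\rho')\leq\#(\rho\vee\rho')+\#(\rho\wedge\rho')$ to $\rho=\alpha\vee\beta$ and $\rho'=\beta\vee\gamma$. The join has at most $\#(\alpha\vee\gamma)$ blocks and the meet at most $k$.

Graphs may have loops and multiple edges unless they are called simple. We call a half-edge a \emph{leg}. A \emph{cut} is the set of edges between a nonempty proper set of vertices and its complement, and a \emph{bridge} is a cut with one edge.

\begin{definition}
Let $v$ be a vertex of a connected graph. The \emph{branches} at $v$ are the components of the topological space obtained by deleting the point $v$. They partition the legs of $v$, and a loop at $v$ is a branch with two legs. The vertex $v$ is \emph{separating} if it has at least two branches. A \emph{block} of the graph is a maximal connected subgraph which has no separating vertex of its own.
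\end{definition}

\begin{definition}
Given a linear order on the vertices, a leg is \emph{down} if it leads to an earlier vertex, and \emph{up} otherwise. A vertex is \emph{balanced} if it has at least two legs of each kind. An order on a loopless graph is \emph{bipolar} if every vertex except the first has a down leg and every vertex except the last has an up leg.
\end{definition}

We use the following form of the theorem on $st$-numberings \cite{LEC}.

\begin{theorem}[Lempel, Even and Cederbaum]\label{bipolar}
A connected loopless graph with at least two vertices and no separating vertex has a bipolar order. Either the first or the last vertex may be prescribed.
\end{theorem}

\begin{definition}
The \emph{melon} is the graph with two vertices joined by $q$ edges. A \emph{sum} of two $q$-regular graphs is formed by cutting one edge in each and reconnecting the four legs in two pairs, each pair having a leg in both graphs. The \emph{melonic} graphs are the smallest class which contains the melon and is closed under sums.
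\end{definition}

A connected graph with no bridge and with a two-edge cut is a sum of the two connected graphs obtained by closing up the two sides of the cut.

\subsection{Random variables and tensors}

The cumulants of a random variable $X$ are defined by
\[
\mathbb E(X^n)=\sum_\rho\prod_{Q\in\rho}k_{|Q|}(X),
\]
where $\rho$ runs over the partitions of $[n]$.

Let $V=\mathbb R^N$. Tensor powers of $V$ carry the standard inner product, with norm $\|\cdot\|$. For a pairing $\beta$ of $2k$ tensor factors, $\delta_\beta\in V^{\otimes2k}$ is the product of the Kronecker deltas of the pairs. Thus
\begin{equation}\label{gram}
\langle\delta_\alpha,\delta_\beta\rangle=N^{\#(\alpha\vee\beta)}.
\end{equation}
We regard an operator on $V^{\otimes r}$ as a tensor with two groups of $r$ factors. A permutation $\sigma\in S_r$ is then a pairing of the first group with the second. For any pairing $\beta$ of these $2r$ factors, we let $d(\beta)=\min_{\sigma\in S_r}d(\beta,\sigma)$.

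Throughout, $N$ is sufficiently large.

\section{The tensor models}\label{models}

\subsection{The interaction}

Fix $r\geq3$ and a simple $r$-regular graph $B$ on the vertex set $[q]$, so that $q\geq4$. Number the half-edges at each vertex by $[r]$. The edges of $B$ then form a pairing of $[q]\times[r]$, which defines a tensor $\delta_B\in(V^{\otimes r})^{\otimes q}$. We let
\[
E=\frac{qr}2,\qquad h=\frac{r(q-2)}4=\frac{E-r}2,\qquad\eta=\frac{2r-q}4.
\]
Except in Proposition~\ref{sharp} and the remark after it, we assume that $q<2r$.

\begin{lemma}\label{cuts}
If $[q]$ is partitioned into $m\geq2$ parts, each of size at least two, then at least $(m-1)r+2\eta$ edges of $B$ join different parts. Also, $B$ remains connected when any one vertex is deleted.
\end{lemma}
\begin{proof}
Consider a part of size $j$. If $j\leq r$, the number of edges leaving it is at least
\[
j(r+1-j)=2r-j+(j-2)(r-j)\geq2r-j.
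\]
If $j>r$, its complement has size between $2$ and $r-1$, and the same estimate gives at least $2r-(q-j)\geq2r-j$ edges. Summing over the parts and halving, we obtain $mr-q/2=(m-1)r+2\eta$.

After a vertex is deleted, every component has at least $r$ vertices. As $q-1<2r$, there is only one component.
\end{proof}

\subsection{Irreducible and coloured tensors}

A tensor is \emph{traceless} if its contraction over any two indices vanishes. For $N\geq2r$, the traceless tensors of rank $r$ decompose under $O(N)\times S_r$ as $\bigoplus_{\lambda\vdash r}H_\lambda\otimes S^\lambda$, where $S^\lambda$ is the irreducible representation of $S_r$ indexed by $\lambda$ and $H_\lambda$ is absolutely irreducible \cite{Weyl}. The dimension of $H_\lambda$ is a polynomial in $N$ with leading term $(\dim S^\lambda)N^r/r!$ \cite{EK}.

\begin{definition}
In an \emph{irreducible model}, we fix $\lambda\vdash r$ and an element $y=\sum_\sigma y(\sigma)\sigma$ of $\mathbb R[S_r]$ which acts as an orthogonal projection of rank one on $S^\lambda$, and as zero on the other irreducible representations. We let $H\cong H_\lambda$ be the image of the traceless tensors under $y$. The symmetry group is $O(N)$.

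In a \emph{coloured model}, the two halves of each edge of $B$ are required to have the same number. We let $H=V^{\otimes r}$ and let $y$ be the identity of $S_r$. The symmetry group is $O(N)^r$.
\end{definition}

Symmetric traceless tensors correspond to $y(\sigma)=1/r!$, and antisymmetric tensors to $y(\sigma)=\operatorname{sgn}(\sigma)/r!$. In every model, $H$ is a nontrivial absolutely irreducible representation of the symmetry group, $\delta_B$ is invariant, and $y(\sigma)=y(\sigma^{-1})$. Moreover,
\[
D:=\dim H=\bigl(y(1)+O(1/N)\bigr)N^r,\qquad D\leq N^r.
\]
Let $P$ be the orthogonal projection onto $H$, and let $T$ be a centred Gaussian tensor with covariance $P$. We define
\[
J=N^{-h}P^{\otimes q}\delta_B\in H^{\otimes q},\qquad X=\langle J,T^{\otimes q}\rangle=N^{-h}\langle\delta_B,T^{\otimes q}\rangle.
\]

The next lemma is an instance of the orthogonal Weingarten calculus \cite{CS}.

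\begin{lemma}\label{covariance}
We have $P=\sum_\beta p(\beta)\delta_\beta$, where each $p(\beta)$ is a rational function of $N$ and $p(\beta)=O(N^{-d(\beta)})$. For $\sigma\in S_r$, we have $p(\sigma)=y(\sigma)+O(1/N)$.
\end{lemma}
\begin{proof}
There is nothing to prove in a coloured model. In an irreducible model $P$ is $O(N)$-invariant, so it is a linear combination of the $\delta_\beta$ \cite{Weyl}. By \eqref{gram}, their Gram matrix has entries $N^{r-d(\alpha,\beta)}$. Its inverse $W$ has rational entries. Expanding $W$ in a Neumann series and using the triangle inequality, we find
\[
W(\alpha,\beta)=O(N^{-r-d(\alpha,\beta)}),\qquad W(\beta,\beta)=N^{-r}(1+O(1/N)).
\]
By tracelessness, $\langle P,\delta_\alpha\rangle=0$ unless $\alpha$ is a permutation. If $\psi_\lambda$ is the character of $S^\lambda$, then Fourier inversion on $S_r$ gives $\langle P,\delta_\sigma\rangle=D\psi_\lambda(y\sigma)=Dy(\sigma)/y(1)$. Hence
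\[
p(\beta)=\frac D{y(1)}\sum_{\sigma\in S_r}W(\beta,\sigma)y(\sigma),
\]
and the assertions follow.
\end{proof}

\section{Combinatorial calculations}\label{combinatorics}

\subsection{Moments and cumulants}

A pairing $\pi$ of $[n]\times[q]$ defines a $q$-regular \emph{Feynman graph} $\Gamma_\pi$ with vertex set $[n]$, in which the legs of each vertex are labelled by $[q]$. Its \emph{amplitude} $A(\pi)$ is obtained by placing $J$ at each vertex and contracting along each edge with the inner product of $H$. We call $\pi$ connected or melonic when $\Gamma_\pi$ is.

\begin{definition}
Each leg carries $r$ \emph{slots}. The edges of the $n$ copies of $B$ form a pairing $b$ of the slots, whose pairs we call \emph{corners}. A \emph{gluing} $\beta$ over $\pi$ is a choice, for every edge $e$ of $\Gamma_\pi$, of a pairing $\beta_e$ of the $2r$ slots of its two legs. It is \emph{straight} if every $\beta_e$ is a permutation. The \emph{faces} of $\beta$ are the blocks of $b\vee\beta$, and
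\[
\chi(\beta)=\#(b\vee\beta)-nh.
\]
\end{definition}

A face is a closed curve which passes alternately through corners and pairs of $\beta$.

\begin{lemma}\label{cumulants}
We have
\[
k_n(X)=\sum_{\pi\text{ connected}}A(\pi),\qquad A(\pi)=\sum_{\beta\text{ over }\pi}N^{\chi(\beta)}\prod_ep(\beta_e).
\]
\end{lemma}
\begin{proof}
By the Wick formula, $\mathbb E(X^n)$ is the sum of $A(\pi)$ over all pairings $\pi$. The amplitude is multiplicative over the components of $\Gamma_\pi$. Grouping pairings by the partition of $[n]$ into components, we see that the sums over connected pairings satisfy the equations which define the cumulants. The second formula follows from Lemma~\ref{covariance} and \eqref{gram}.
\end{proof}

\begin{lemma}\label{schur}
If $\Gamma_\pi$ has a bridge, then $A(\pi)=0$. If $\Gamma_\pi$ is a sum of $\Gamma_{\pi_1}$ and $\Gamma_{\pi_2}$, then $A(\pi)=A(\pi_1)A(\pi_2)/D$. The same holds with any invariant tensor in place of $J$.
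\end{lemma}
\begin{proof}
One side of a bridge contracts to an invariant vector of $H$, which is zero. In a sum, each side contracts to an operator on $H$ which commutes with the group and has trace $A(\pi_i)$. By Schur's lemma this operator is the scalar $A(\pi_i)/D$.
\end{proof}

\subsection{An Euler formula}

Order the vertices of $\Gamma_\pi$, and place the $i$th vertex at height $i$. Let the height be monotone along each edge which is not a loop, and let each loop rise by one half and come back. For a face $f$ of a straight gluing, let $m_f\geq1$ be the number of local maxima of the height along $f$. For a vertex $v$, let $c_v$ be the number of corners at $v$ which join a down leg to an up leg.

\begin{lemma}\label{euler}
If $\beta$ is straight and $\Gamma_\pi$ has $\ell$ loops, then
\[
2\chi(\beta)=\sum_v(r-c_v)+r\ell-2\sum_f(m_f-1).
\]
\end{lemma}
\begin{proof}
A face has as many local minima as maxima. The local extrema are the corners joining two down legs, the corners joining two up legs, and the $r$ passages along each loop. Thus $2\sum_fm_f=\sum_v(E-c_v)+r\ell$. Now subtract $2nh=n(E-r)$ and rearrange.
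\end{proof}

\begin{remark}
If we take $r=2$ and let $B$ be a cycle, a straight gluing is a closed surface, orientable or not, and $\chi$ is its Euler characteristic. The bound $\chi\leq2$ for connected surfaces drives the asymptotics in \cite{Red}. In our setting, if $\Gamma_\pi$ is connected and has no separating vertex, a bipolar order has $c_v\geq r$ for all but the two extreme vertices, by Lemma~\ref{cuts}. So Lemma~\ref{euler} gives $\chi\leq r$.
\end{remark}

\begin{example}
This bound fails when there are separating vertices. Take $B=K_4$ and a ring of $n$ vertices, in which leg $2$ of each vertex is joined to leg $1$ of the next, and legs $3$ and $4$ form a loop. Glue each loop so that the corner $34$ is a face by itself, $13$ is joined to $14$, and $23$ is joined to $24$. Glue the ring so that the corners $12$ form one face. There are then $2n+1$ faces, so $\chi=1+n/2$. Such terms must cancel in $A(\pi)$.
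\end{example}

\section{Asymptotic calculations}\label{asymptotics}

\subsection{Upper bounds}

Let
\[
\varepsilon=N^{r/2-\eta}D^{-1/2}.
\]
Then $\varepsilon\geq N^{-\eta}$ and $\varepsilon=O(N^{-\eta})$.

\begin{lemma}\label{partition}
Let $Q_1,\ldots,Q_m$ be a partition of $[q]$, and suppose that $c$ edges of $B$ join different parts. Then for any tensors $S_i\in H^{\otimes Q_i}$,
\[
|\langle J,S_1\otimes\cdots\otimes S_m\rangle|\leq N^{(r-c)/2}\prod_i\|S_i\|.
\]
\end{lemma}
\begin{proof}
We may replace $J$ by $N^{-h}\delta_B$. First contract the $E-c$ edges which lie within parts. Each is a partial trace, and multiplies the norm of one tensor by at most $N^{1/2}$. Every remaining index is shared by two different tensors. Contract two tensors at a time, over all the indices they share. By the Cauchy--Schwarz inequality, the norm of the result is at most the product of the two norms. The total power of $N$ is $(E-c)/2-h=(r-c)/2$.
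\end{proof}

The next lemma describes a vertex to which $l$ branches have been attached.

\begin{lemma}\label{vertex}
Let $Q_1,\ldots,Q_l$, where $l\geq0$, be disjoint subsets of $[q]$ of size at least two, and let $R$ be the complement of their union. Let $S_i\in H^{\otimes Q_i}$ be invariant tensors with $\|S_i\|\leq N^{r/2}\theta_i$, and let $\theta=\prod_i\theta_i$. Let $Y\in H^{\otimes R}$ be the contraction of $J$ with all the $S_i$.
\begin{enumerate}
\item If $|R|\geq2$, then $\|Y\|\leq N^{r/2}\theta$. If moreover $l\geq1$, the bound may be multiplied by $\varepsilon$.
\item If $R$ is the disjoint union of nonempty sets $R_-$ and $R_+$, then $Y$ has norm at most $\theta$ as an operator from $H^{\otimes R_-}$ to $H^{\otimes R_+}$, provided that $\varepsilon\leq1$. If $l\geq1$, or if both sets have size at least two, its norm is at most $\varepsilon\theta$.
\item If $R$ is empty, then $|Y|\leq N^r\theta$. If moreover $l\geq2$, the bound may be multiplied by $\varepsilon$.
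\end{enumerate}
\end{lemma}
\begin{proof}
In each case we test $Y$ against unit tensors and apply Lemma~\ref{partition}.

(1) If $l=0$, there is one part and $c=0$. If $l\geq1$, there are $l+1$ parts, so $c\geq lr+2\eta$ by Lemma~\ref{cuts}. Hence
\begin{equation}\label{hs}
\|Y\|\leq N^{(r-c)/2+lr/2}\theta\leq N^{r/2-\eta}\theta.
\end{equation}

(2) If both sets have size at least two, there are $l+2$ parts and $c\geq(l+1)r+2\eta$. The operator norm is then at most $N^{-\eta}\theta$. Otherwise we may assume, passing to the adjoint if necessary, that $|R_-|=1$. If $l=0$, then $c=r$ and the norm is at most $1$. If $l\geq1$, the operator $Y^*Y$ on $H$ commutes with the group, so it is a scalar. Its trace is $\|Y\|^2$. The operator norm of $Y$ is therefore $\|Y\|D^{-1/2}$, which is at most $\varepsilon\theta$ by \eqref{hs}.

(3) If $l=1$, then $c=0$. If $l\geq2$, then $c\geq(l-1)r+2\eta$, which gives $|Y|\leq N^{r-\eta}\theta$.
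\end{proof}

\begin{proposition}\label{bound}
If $\Gamma_\pi$ is connected and has $s$ separating vertices, then
\[
|A(\pi)|\leq N^r\varepsilon^s.
\]
If $s=0$ and some bipolar order has a balanced vertex, then $|A(\pi)|\leq N^r\varepsilon$.
\end{proposition}
\begin{proof}
By Lemma~\ref{schur} we may assume that there is no bridge, so that every branch at a vertex contains at least two of its legs. Let $U$ be a branch at a vertex $v$. Contracting everything in $U$ gives an invariant tensor $S_U$, with one factor $H$ for each leg of $v$ in $U$. Let $s(U)$ be the number of separating vertices of $\Gamma_\pi$ in $U$. We show by induction on the number of edges of $U$ that
\begin{equation}\label{branch}
\|S_U\|\leq N^{r/2}\varepsilon^{s(U)}.
\end{equation}

If $U$ is a loop, then $S_U$ is the identity of $H$ and has norm $D^{1/2}$. Otherwise the legs of $v$ in $U$ all lie in one block $K$. Choose a bipolar order $u_1,\ldots,u_k=v$ of $K$. For $i<k$, the legs of $u_i$ outside $K$ make up whole branches at $u_i$, each smaller than $U$. There is at least one such branch exactly when $u_i$ is separating. Let $Y_i$ be the contraction of $J$ with the tensors of these branches.

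Regard $Y_1$ as a vector. For $1<i<k$, regard $Y_i$ as an operator from the down legs of $u_i$ in $K$ to its up legs in $K$, tensored with the identity on the other edges open at that stage. Then
\[
S_U=Y_{k-1}\cdots Y_2Y_1.
\]
Apply part (1) of Lemma~\ref{vertex} to $Y_1$ and part (2) to the other factors, using the induction hypothesis for the attached branches. Every separating vertex of $U$ supplies one factor $\varepsilon$, which proves \eqref{branch}.

The first assertion now follows from part (3) of Lemma~\ref{vertex}, applied at any vertex. For the second, let $v$ be the last vertex of the given order and use that order above. By part (2), the balanced vertex supplies a factor $\varepsilon$.
\end{proof}

\subsection{Highest order terms and spoke diagrams}

\begin{lemma}\label{balanced}
Let $q\geq4$, and let $\Gamma$ be a connected $q$-regular graph with at least three vertices, no separating vertex, and no cut with at most two edges. Then $\Gamma$ has a bipolar order with a balanced vertex.
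\end{lemma}
\begin{proof}
The graph has no loops, and no two vertices are joined by more than $q-2$ edges.

Suppose first that $u$ and $v$ are joined by exactly $q-2$ edges. Four edges leave $\{u,v\}$, and each component of $\Gamma-\{u,v\}$ receives at least three of them. So there is only one component. It follows that the graph obtained by merging $u$ and $v$, and deleting the edges between them, has no separating vertex. Take a bipolar order of it which begins with the merged vertex, and replace that vertex by $u,v$. The result is a bipolar order of $\Gamma$ in which $v$ has $q-2$ down legs and two up legs.

Suppose now that no two vertices are joined by more than $q-3$ edges. Take any bipolar order, and let $v$ be the first vertex with at least two down legs. It is not the last vertex, since otherwise its predecessor would be joined to it by $q-1$ edges. If $v$ is not balanced, it therefore has $q-1$ down legs. Let $u$ be the latest of its earlier neighbours, and let $j\le q-3$ be the number of edges between $u$ and $v$. Since $v$ has another earlier neighbour, $u$ is not the first vertex, and so $u$ has exactly one down leg. Move $v$ to the position just before $u$. Now $v$ has $q-1-j\geq2$ down legs and $1+j\geq2$ up legs, and $u$ has $1+j$ down legs and $q-1-j$ up legs. No other vertex is affected. The new order is bipolar and $v$ is balanced.
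\end{proof}

Let $J^s$ be the symmetrization of $J$ over its $q$ factors, and let
\[
a_N=q!\,\|J^s\|^2/D.
\]
Thus $Da_N$ is the sum of the amplitudes of the $q!$ melons. An automorphism $\varphi$ of $B$ takes the half-edges at $i$ to those at $\varphi(i)$. In terms of their numbering, this is a permutation $\sigma_{\varphi,i}\in S_r$.

\begin{lemma}[Spoke formula]\label{spokes}
We have $a_N=a+O(1/N)$, where
\[
a=\frac1{y(1)}\sum_{\varphi\in\operatorname{Aut}(B)}\ \prod_{i=1}^qy(\sigma_{\varphi,i}).
\]
\end{lemma}
\begin{proof}
Consider any gluing over a melon. A corner joins two different legs of one vertex, and no pair of the gluing does so. Every face therefore contains at least two of the $2E$ corners, and $\chi\leq E-2h=r$. By Lemma~\ref{covariance}, the gluings which are not straight contribute $O(N^{r-1})$.

A straight gluing is a bijection between the slots of the two vertices which takes legs to legs. It has $\chi=r$ exactly when it takes corners to corners, that is, when it is induced by an automorphism $\varphi$ of $B$. Its weight is then $\prod_iy(\sigma_{\varphi,i})+O(1/N)$. Dividing by $D$ gives the result.
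\end{proof}

\begin{remark}
The diagram of $\varphi$ consists of two copies of $B$ joined by $q$ spokes. When $B$ is a cycle, its automorphisms are the rotations and the reflections, and these are the two families of spoke diagrams in \cite{Red}.
\end{remark}

\section{The melonic limit}\label{melonic}

The normalized two-point function is the formal expectation of $\|T\|^2/D$ under the weight $e^{gX}$. Since $X$ is homogeneous of degree $q$, it is
\[
G_N(g)=1+\frac qD\sum_{n\geq1}k_n(X)\frac{g^n}{(n-1)!}.
\]

\begin{theorem}\label{main}
Consider any irreducible or coloured model with $r\geq3$ and $q<2r$.
\begin{enumerate}
\item For every connected $\pi$, the quantity $N^{-r}A(\pi)$ is a power series in $N^{-1/2}$, convergent for large $N$.
\item If $\pi$ is connected and not melonic, then $A(\pi)=O(N^{r-\eta})$.
\item For odd $n$ we have $k_n(X)/D=O(N^{-\eta})$, and for $n=2k$ we have
\[
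\frac{k_{2k}(X)}D=\frac{(2k-1)!\,q^{k-1}}{(q-1)k+1}\binom{qk}k\,a_N^k+O(N^{-\eta}).
\]
In particular, $G_N$ converges coefficientwise to the power series solution of $G=1+qag^2G^q$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemmas~\ref{covariance} and \ref{cumulants}, $N^{nh}A(\pi)$ is a rational function of $N$, and $2h$ is an integer. By Proposition~\ref{bound}, $A(\pi)=O(N^r)$.

(2) We use induction on the number of vertices. If there is a bridge, the amplitude vanishes, and if there is a separating vertex, Proposition~\ref{bound} applies. Suppose that there is neither. If there is a two-edge cut, the graph is a sum of two smaller graphs, at least one of which is not melonic. The claim then follows from Lemma~\ref{schur}, the induction hypothesis and (1). If there is no two-edge cut, the graph has at least three vertices, since it has no loop and is not the melon. The claim then follows from Lemma~\ref{balanced} and Proposition~\ref{bound}.

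(3) It remains to sum over the melonic pairings. This set is invariant under permutations of the legs at each vertex, so in the sum we may replace $J$ by $J^s$. By Lemma~\ref{schur}, each melonic graph with $2k$ vertices then has amplitude $D(a_N/q!)^k$.

The count of melonic graphs is standard \cite{BGRR}, and we recall it. Each vertex $u$ has a partner $u'$ which comes from the same melon. By induction on the number of sums, the graph is obtained from a melon on $u$ and $u'$ by attaching, along each of its $q$ edges, either nothing or one melonic graph. The partner is the only vertex which no two-edge cut separates from $u$, so this decomposition is unique. Let $M(x)$ be $1$ plus the exponential generating function of melonic pairings with a marked leg. Decomposing at the vertex of the marked leg gives
\[
M=1+q\cdot q!\,x^2M^q.
\]
The melonic part of $G_N$ is obtained by setting $x^2=a_Ng^2/q!$, so it solves $G=1+qa_Ng^2G^q$. Lagrange inversion gives the stated coefficients, and Lemma~\ref{spokes} gives the limit.
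\end{proof}

In particular, by the method of cumulants, $(X-\mathbb EX)/\sqrt D$ converges in distribution to a centred Gaussian variable of variance $a$.

\begin{example}
For symmetric traceless tensors, $a=|\operatorname{Aut}(B)|\,(r!)^{1-q}$ is always positive. With $B=K_{r+1}$ and $g=t/(r+1)$, the limiting equation is
\[
G=1+\frac{t^2}{(r!)^{r-1}}\,G^{r+1}
\]
for every $r\geq3$. For antisymmetric tensors, $\varphi\mapsto\prod_i\operatorname{sgn}(\sigma_{\varphi,i})$ is a character of $\operatorname{Aut}(K_{r+1})$ which takes the value $(-1)^{r-1}$ on transpositions. We therefore obtain the same equation when $r$ is odd. When $r$ is even, this interaction vanishes identically. In a coloured model, $a\geq1$ is the number of automorphisms which preserve the colours.
\end{example}

\begin{proposition}\label{sharp}
Let $q$ be arbitrary, and let $H$ be the space of symmetric traceless tensors. Suppose that $B$ has an automorphism $\varphi$ of order two which takes every vertex to one of its neighbours. Then $\mathbb E(X)=(c+o(1))N^{r-\eta}$ for some $c>0$.
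\end{proposition}
\begin{proof}
Consider a gluing over a graph with one vertex. If a face has a single corner, the two legs of that corner form a loop. As $B$ is simple, there are at most $q/2$ such faces. Hence there are at most $q/2+(E-q/2)/2$ faces in all, and $\chi\leq r/2+q/4=r-\eta$. By Lemma~\ref{covariance}, only straight gluings contribute at this order, and each has a positive limiting weight. The gluing induced by $\varphi$ attains the bound, since its faces are the orbits of $\varphi$ on the edges of $B$.
\end{proof}

\begin{remark}
The proposition applies to $K_{r+1}$ for odd $r$, so the exponent $\eta$ in Theorem~\ref{main} is optimal. It also applies to the Cartesian product of $K_2$ with any simple $(r-1)$-regular graph. For these interactions $q\geq2r$, and the graphs with one vertex are of the same order as the melons if $q=2r$ and of higher order if $q>2r$. So the hypothesis $q<2r$ cannot be replaced by a weaker bound on $q$.
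\end{remark}

\section{The higher orders}\label{higher}

By Theorem~\ref{main}, the formal series $\Phi_\omega$ of the introduction are well defined for $\omega\in\frac12\mathbb Z_{\geq0}$. In this section $C$ denotes a constant which depends only on the model and may change from line to line. We say that a connected $\pi$ \emph{contributes at order $\omega$} if the coefficient of $N^{r-\omega}$ in $A(\pi)$ is nonzero.

\begin{lemma}\label{count}
At most $n!\,C^n(qn)^{C(1+\omega)}$ connected pairings of $[n]\times[q]$ contribute at order $\omega$.
\end{lemma}
\begin{proof}
Let $\pi$ contribute at order $\omega$. By Proposition~\ref{bound}, the number $s$ of separating vertices is at most $\omega/\eta$. By Lemmas~\ref{covariance} and \ref{cumulants}, some gluing $\beta'$ over $\pi$ satisfies
\[
\chi(\beta')-\sum_ed(\beta'_e)\geq r-\omega.
\]
Replace each $\beta'_e$ by a nearest permutation. By the triangle inequality, the resulting straight gluing $\beta$ has $\chi(\beta)\geq r-\omega$.

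We first order the vertices. Begin with any vertex $v_0$, and go through the blocks other than loops, outwards from $v_0$. For each block, take a bipolar order which begins with the vertex already placed, and append the remaining vertices in that order. Every vertex other than $v_0$ now has a down leg. Call a vertex \emph{exceptional} if it is $v_0$, or is separating, or is the last vertex of a block. There are at most $1+qs$ blocks, so there are at most $C(1+\omega)$ exceptional vertices.

Every other vertex $v$ has legs of both kinds and no loop. It has $c_v=r$ if it is not balanced, and $c_v\geq r+2\eta$ if it is. Let $z$ be the number of balanced vertices which are not exceptional. Lemma~\ref{euler} gives
\begin{equation}\label{defect}
2\eta z+2\sum_f(m_f-1)\leq C(1+\omega).
\end{equation}
Call a vertex \emph{regular} if it is not exceptional and one of the following holds:
\begin{itemize}
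\item it has exactly one down leg;
\item it has exactly $q-1$ down legs, and each corner joining two of them is the only local maximum of its face.
\end{itemize}
The faces with $m_f\geq2$ have at most $2\sum_f(m_f-1)$ maxima in total. So by \eqref{defect}, all but $C(1+\omega)$ vertices are regular.

We next sort the edges into three classes. Choose one down leg at each vertex other than $v_0$; the corresponding \emph{tree edges} form a spanning tree. An edge outside the tree is \emph{free} if it is a loop or if its later endpoint is not regular. There are at most $C(1+\omega)$ free edges. The remaining edges are \emph{forced}.

Each forced edge leaves a regular vertex $v$ with $q-1$ down legs, by one of those legs. By Lemma~\ref{cuts}, the down legs of $v$ span a connected subgraph of $B$. Choose a spanning tree of this subgraph, rooted at the leg of the tree edge. If the forced edge $e$ leaves $v$ by the leg $i$, and $i'$ is the parent of $i$, let $f_e$ be the face through the corner $ii'$. That corner is the only local maximum of $f_e$. Hence $f_e$ passes once along $e$, once along the edge at $i'$, and otherwise only along edges whose endpoints both precede $v$. Order the forced edges by their later endpoint, and then by the depth of $i$ in the rooted tree. Then $f_e$ passes along $e$ exactly once, and every other forced edge on $f_e$ is earlier than $e$. At each of the two legs of $e$, \emph{mark} the slot which $f_e$ uses.

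Now record the following data:
\begin{enumerate}
\item the tree edges, as pairs of legs, with at most $n^nq^{2n}\leq n!\,C^n$ possibilities;
\item the free edges, with at most $(qn)^{C(1+\omega)}$ possibilities;
\item for each leg, its marked slot if it has one, and the permutation by which $\beta$ takes its slots to those at the other end of its edge, with at most $C^n$ possibilities.
\end{enumerate}
It suffices to show that these data determine $\pi$.

Glue the tree edges and the free edges, and suppose that some of the forced edges have also been glued correctly. Start at the marked slot of an unglued leg, belonging to a forced edge $e$. Follow the strand through corners and glued edges until it reaches a slot of an unglued leg. This can be done using only the recorded data, and the path runs along $f_e$. If the leg reached is the other leg of $e$, the slot reached is marked. Otherwise the leg belongs to an earlier forced edge $e'$. The marked slots of $e'$ lie on $f_{e'}$, which does not pass along $e$, so $f_{e'}\neq f_e$ and the slot reached is not marked.

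Thus, whenever such a path joins two marked slots, the two legs form an edge of $\pi$. This happens at least for the earliest unglued edge. Repeating the step recovers $\pi$.
\end{proof}

\begin{theorem}\label{summable}
Consider any irreducible or coloured model with $r\geq3$ and $q<2r$. There is a constant $C$ such that, for all $n\geq1$ and all $\omega$, the coefficient of $g^n$ in $\Phi_\omega$ has absolute value at most
\[
C^{n+\omega}(qn)^{C(1+\omega)}.
\]
In particular, every $\Phi_\omega$ converges on the disc $|g|<1/C$.
\end{theorem}
\begin{proof}
Choose $N_0\geq1$ larger than the modulus of every pole of the finitely many functions $p(\beta)$. There are at most $C^n$ gluings over $\pi$, each with at most $nE$ faces. By Lemma~\ref{cumulants}, the rational function $N^{nh}A(\pi)$ is therefore bounded by $C^n$ on the circle $|N|=N_0$. By Cauchy's estimate, the coefficient of $N^{r-\omega}$ in $A(\pi)$ is at most $C^nN_0^{\omega}$ in absolute value. Multiplying by the bound of Lemma~\ref{count} and dividing by $n!$ gives the result.
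\end{proof}

\end{document}
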